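\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[lem]{Example}
\newtheorem{defi}[lem]{Definition}
\numberwithin{equation}{section}

\newcommand{\des}{\mathsf{des}}
\newcommand{\art}{\mathsf{art}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\pk}{\mathsf{pk}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\W}{\mathcal{W}}

\title[A short proof of $\gamma$-positivity]{A Short Proof of Gamma-positivity for a\\ Refinement of Median Genocchi Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eu, Fu, Lai and Lo showed that the descent polynomial of the permutations with only even-odd descents is $\gamma$-positive, interpreted its $\gamma$-vector, and gave a continued fraction for the $\gamma$-vectors. We derive all three statements from one recurrence, obtained by inserting the largest letter and applying the product rule for derivatives. The proof uses no group action and no encoding by lattice paths. With the $q$-derivative in place of the derivative, the same recurrence proves their $q$-analogue for odd-odd descents.
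\end{abstract}

\maketitle

\section{Introduction}

\subsection{Median Genocchi numbers and parity conditions}
The \emph{Genocchi numbers} $1,1,3,17,155,\dots$ and the \emph{median Genocchi numbers} $1,2,8,56,608,\dots$ count many families of permutations defined by parity conditions. The first such families are due to Dumont \cite{Du}, and Burstein, Josuat-Verg\`es and Stromquist \cite{BJS} added the permutations whose descents involve even letters only. Hetyei \cite{He} found the median Genocchi numbers as the numbers of regions of the homogenized Linial arrangements. In studying these arrangements, Lazar and Wachs \cite{LW} showed that the same numbers count the permutations $\sigma$ of $\{1,\dots,2n\}$ in which $i>\sigma(i)$ forces $i$ to be even and $\sigma(i)$ to be odd. See \cite{DS,YFFL} for further models and refinements.

\subsection{Gamma-positivity for descent polynomials}
A polynomial is \emph{$\gamma$-positive} if it has the form $\sum_k\gamma_k\,t^k(1+t)^{n-2k}$ with all $\gamma_k\ge0$, and $(\gamma_k)$ is then its \emph{$\gamma$-vector}. The basic example, due to Foata and Sch\"utzenberger \cite{FS}, is the Eulerian polynomial. Foata and Strehl \cite{FSt} explained this example by a group action; see also \cite{Br}.

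We write a permutation of $\{1,\dots,N\}$ as a word $\sigma=\sigma_1\cdots\sigma_N$. A \emph{descent} is a pair $(\sigma_i,\sigma_{i+1})$ with $1\le i<N$ and $\sigma_i>\sigma_{i+1}$; its \emph{top} is $\sigma_i$ and its \emph{bottom} is $\sigma_{i+1}$. It is \emph{even-odd} if the top is even and the bottom is odd, and \emph{odd-odd} if both are odd. The number of descents is $\des(\sigma)$.

Eu, Fu, Lai and Lo \cite{EFLL} proved two $\gamma$-positivity theorems for permutations whose descents have prescribed parities. This paper gives a short, self-contained proof of both.

\subsection{On the theorem for even-odd descents}
Let $\X_{2n}$ consist of the permutations of $\{1,\dots,2n\}$ all of whose descents are even-odd, and put
\[
X_n(t):=\sum_{\sigma\in\X_{2n}}t^{\des(\sigma)}.
\]
The values $X_n(1)$ are the median Genocchi numbers. For instance,
\begin{align*}
X_2(t)&=1+6t+t^2=(1+t)^2+4t,\\
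X_3(t)&=1+27t+27t^2+t^3=(1+t)^3+24t(1+t).
\end{align*}

\begin{defi}\label{def:primary-even}
A permutation in $\X_{2n}$ is \emph{primary} if $a-b\ge3$ for every descent top $a$ and every descent bottom $b$ with $a>b$. Since $a$ is even and $b$ is odd, this means that there is no $j$ for which $2j$ is a descent top and $2j-1$ is a descent bottom.
\end{defi}

\begin{thm}[{\cite[Theorem 1.2]{EFLL}}]\label{thm:even}
Let $\gamma_{n,k}$ count the primary permutations in $\X_{2n}$ with $k$ descents, and let $\gamma_{0,0}=1$. Then, for $n\ge1$,
\begin{equation}\label{eq:gamma}
X_n(t)=\sum_{k=0}^{\lfloor n/2\rfloor}\gamma_{n,k}\,t^k(1+t)^{n-2k}.
\end{equation}
Furthermore, the series $\sum_{n\ge0}\big(\sum_k\gamma_{n,k}t^k\big)x^n$ equals
\begin{equation}\label{eq:CF}
\cfrac{1}{1-\mu_0x-\cfrac{\lambda_1x^2}{1-\mu_1x-\cfrac{\lambda_2x^2}{1-\mu_2x-\cdots}}}
\end{equation}
with $\mu_h=(h+1)^2$ and $\lambda_h=h^2(h+1)^2t$.
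\end{thm}

We know of two earlier approaches. In \cite{EFLL}, an ``inter-hopping'' operation splits $\X_{2n}$ into classes, a two-stage algorithm encodes the primary permutations, and the codes are counted by weighted Motzkin paths and Flajolet's formula \cite{Fl}. Pan and Zeng \cite{PZ} obtained a continued fraction in eight statistics from a bijection, of Fran\c{c}on--Viennot type \cite{FV}, between $\X_{2n}$ and Motzkin paths with two kinds of level steps and two labels on each step. They then applied Flajolet's formula, and observed that \eqref{eq:gamma} follows by comparing two specializations.

Our proof replaces these constructions by the recurrence
\begin{equation}\label{eq:rec}
f_0=1,\qquad f_j=D\big((z+u_j)(z+v_j)\,D(zf_{j-1})\big)\quad(j\ge1),
\end{equation}
where $D=d/dz$ and $z,u_j,v_j$ are indeterminates. The value of $f_n$ at $z=0$ enumerates $\X_{2n}$ by descent tops and bottoms, and the theorem can be read from the quadratic factor in \eqref{eq:rec}. For $X_n(t)$ this factor is $z^2+(1+t)z+t$, and for the primary permutations it is $z^2+z+t$.

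The ingredients have the following sources. Kitaev and Remmel \cite{KR} used differential operators to count descents by parity. Br\"and\'en, Haglund, Visontai and Wagner \cite{BHVW} and Haglund and Visontai \cite{HV} weighted each descent and ascent by its larger letter, so that inserting the largest letter is described by the sum of all partial derivatives. We add a common variable $z$ to all such weights, as is also done in the permanents of \cite{BHVW}, and that sum becomes $d/dz$. Obtaining a $\gamma$-expansion from the sum and product of two variables is the idea behind the change of grammars of Ma, Ma and Yeh \cite{MMY}. The comparison of two specializations follows \cite{PZ}, and the passage from a three-term recurrence to a continued fraction goes back to Euler; see \cite{So}. We have not seen \eqref{eq:rec} applied to these permutations before.

\subsection{On the theorem for odd-odd descents}
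Let $\W^*_{2n+1}$ consist of the permutations of $\{1,\dots,2n+1\}$ whose last letter is odd and all of whose descents are odd-odd. Given a permutation $\sigma_1\cdots\sigma_N$, imagine a $0$ at each end. A letter is a \emph{peak} if it is larger than both neighbors, a \emph{valley} if it is smaller than both, and a \emph{double descent} if it is smaller than its left neighbor and larger than its right neighbor.

\begin{defi}\label{def:art}
Among the letters of $\sigma$ that are smaller than the letter $i$ and lie to its left, let $\val_i$ be the number of valleys and $\pk_i$ the number of peaks. Set $\art(\sigma):=\sum_i(\val_i-\pk_i)$.
\end{defi}

\begin{defi}\label{def:primary-odd}
A permutation in $\W^*_{2n+1}$ is \emph{primary} if it has no double descent and ends with a peak. The second condition follows from the first, since the last letter is always a peak or a double descent.
\end{defi}

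We write $[h]_q=1+q+\cdots+q^{h-1}$, with $[0]_q=0$.

\begin{thm}[{\cite[Theorem 1.5]{EFLL}}]\label{thm:odd}
Let $\gamma_{n,k}(q)$ be the sum of $q^{\art(\sigma)}$ over the primary $\sigma\in\W^*_{2n+1}$ with $k$ descents. Then, for $n\ge1$,
\begin{equation}\label{eq:qgamma}
\sum_{\sigma\in\W^*_{2n+1}}q^{\art(\sigma)}t^{\des(\sigma)}
=\sum_{k=0}^{\lfloor n/2\rfloor}\gamma_{n,k}(q)\,t^k(1+t)^{n-2k}.
\end{equation}
Furthermore, the series $\sum_{n\ge0}\big(\sum_k\gamma_{n,k}(q)t^k\big)x^n$ equals \eqref{eq:CF} with $\mu_h=[h+1]_q^2$ and $\lambda_h=[h]_q^2[h+1]_q^2\,t$.
\end{thm}

A multivariate refinement is given in \cite{PZ}. We shall see that Theorem \ref{thm:odd} also comes from \eqref{eq:rec}, with the $q$-derivative as $D$. For a related use of the $q$-derivative with other permutation statistics, see Han, Ji and Xiong \cite{HJX}.

Section 2 contains the proof of Theorem \ref{thm:even}, and Section 3 that of Theorem \ref{thm:odd}. Section 4 closes with two remarks on the method.

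\section{On even-odd descents}
We first obtain \eqref{eq:rec} by inserting the largest letter. The $\gamma$-expansion and the continued fraction then follow from the recurrence alone.

\subsection{Inserting the largest letter}\label{sec:insert}
For $\sigma\in\X_{2n}$, define the monomial
\[
M(\sigma):=\prod_{j:\ 2j\text{ is a descent top}}u_j\ \prod_{j:\ 2j-1\text{ is not a descent bottom}}v_j
\qquad(1\le j\le n).
\]

\begin{pro}\label{pro:even}
With $D=d/dz$ in \eqref{eq:rec}, we have $\sum_{\sigma\in\X_{2n}}M(\sigma)=f_n(0)$.
\end{pro}

\begin{proof}
Let $\Y_N$ be the set of permutations of $\{1,\dots,N\}$ all of whose descent bottoms are odd; $\Y_0$ consists of the empty word. Deleting the largest letter creates no new descent bottom. Hence each member of $\Y_N$ arises exactly once by inserting $N$ into a member of $\Y_{N-1}$, either just before an odd letter or at the end, and every such insertion gives a member of $\Y_N$.

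Give each odd letter $b$ of $\sigma\in\Y_N$ a factor that depends on its left neighbor $a$, where $a=0$ if $b$ comes first:
\[
\begin{cases}
z+v_j&\text{if }a<b=2j-1,\\
z+u_j&\text{if }b<a=2j,\\
z&\text{if $b<a$ and $a$ is odd}.
\end{cases}
\]
Let $\wt(\sigma)$ be the product of these factors, and let $P_N=\sum_{\sigma\in\Y_N}\wt(\sigma)$. At $z=0$, the weight of $\sigma\in\Y_{2n}$ is $M(\sigma)$ if $\sigma\in\X_{2n}$, and is $0$ otherwise. So it suffices to show that $P_{2n}=f_n$.

Let $\sigma\in\Y_{N-1}$. Every factor has derivative $1$, so $D\,\wt(\sigma)$ is the sum, over the odd letters $b$, of the product with the factor of $b$ left out. Inserting $N$ just before $b$ replaces the factor of $b$ by $z$ if $N$ is odd, and by $z+u_j$ if $N=2j$; the other factors stay. Inserting $N$ at the end replaces no factor. If $N=2j-1$, then $N$ also brings its own factor $z+v_j$, wherever it is inserted. Therefore
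\begin{align*}
P_{2j-1}&=(z+v_j)\big(z\,DP_{2j-2}+P_{2j-2}\big)=(z+v_j)\,D(zP_{2j-2}),\\
P_{2j}&=(z+u_j)\,DP_{2j-1}+P_{2j-1}=D\big((z+u_j)P_{2j-1}\big).
\end{align*}
Together with $P_0=1$, this is \eqref{eq:rec}.
\end{proof}

\begin{exa}
The words $12$ and $21$ have weights $z+v_1$ and $z+u_1$, whose sum is $f_1=2z+u_1+v_1$. One more step gives
\[
f_2(0)=(u_1+v_1)(u_2+v_2)+4u_2v_2 .
\]
The first summand accounts for $1234$, $2134$, $1243$, $2143$, and the second for $2341$, $2413$, $3412$, $4123$.
\end{exa}

\subsection{The $\gamma$-expansion and the continued fraction}
The two lemmas below use only that $D$ is linear and $Dz^h=[h]z^{h-1}$. For Theorem \ref{thm:even}, read $[h]=h$. In Section 3 we shall read $[h]=[h]_q$. Put
\[
Tf:=D\big((z^2+sz+t)\,D(zf)\big),\qquad G_n(s,t):=(T^n1)\big|_{z=0}.
\]
Call a monomial \emph{primary} if, for every $j$, it contains $v_j$ whenever it contains $u_j$.

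\begin{lem}\label{lem:gamma}
We have $G_n(s,t)=\sum_{k=0}^{\lfloor n/2\rfloor}c_{n,k}\,t^ks^{n-2k}$ with coefficients $c_{n,k}$ free of $s$ and $t$. When all $u_j=t$ and all $v_j=1$, the polynomial $f_n(0)$ becomes $G_n(1+t,t)$, and the sum of its primary terms becomes $G_n(1,t)$.
\end{lem}

\begin{proof}
Give $z$ and $s$ degree $1$, and $t$ degree $2$. Then $T$ raises degrees by exactly one, so $G_n$ is homogeneous of degree $n$. This is the first claim.

The variables $u_j,v_j$ enter $f_n$ only through the factor $z^2+u_jz+v_jz+u_jv_j$ in step $j$ of \eqref{eq:rec}, and $f_n$ is linear in this factor. Keeping only the primary terms therefore amounts to deleting $u_jz$ from the factor, for each $j$. At $u_j=t$ and $v_j=1$, the full factor is $z^2+(1+t)z+t$ and the reduced one is $z^2+z+t$.
\end{proof}

\begin{lem}\label{lem:CF}
The series $\sum_{n\ge0}G_n(1,t)x^n$ equals \eqref{eq:CF} with $\mu_h=[h+1]^2$ and $\lambda_h=[h]^2[h+1]^2t$.
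\end{lem}

\begin{proof}
Take $s=1$, so that
\[
Tz^h=[h+1][h+2]\,z^{h+1}+\mu_hz^h+[h][h+1]\,t\,z^{h-1}.
\]
Let $F_h=\sum_{n\ge0}(T^nz^h)\big|_{z=0}\,x^n$; the series we want is $F_0$. Writing $T^nz^h=T^{n-1}(Tz^h)$ gives
\[
(1-\mu_hx)F_h-[h+1][h+2]\,xF_{h+1}=
\begin{cases}1&\text{if }h=0,\\ [h][h+1]\,t\,xF_{h-1}&\text{if }h\ge1.\end{cases}
\]
Since $T$ lowers a positive exponent of $z$ by at most one, and does so with a nonzero coefficient, $F_h$ has order exactly $h$ in $x$. Thus, for $h\ge1$, the quotient $R_h=[h][h+1]\,xF_h/F_{h-1}$ is a power series of order $2$ over $\mathbb{Q}(q,t)$. Dividing the last display by $F_h$ yields
\[
F_0=\frac{1}{1-\mu_0x-R_1},\qquad R_h=\frac{\lambda_hx^2}{1-\mu_hx-R_{h+1}}\quad(h\ge1).
\]
Now substitute repeatedly. The remainder $R_h$ affects only the coefficients of $x^{2h}$ and beyond, so the limit is \eqref{eq:CF}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:even}]
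At $u_j=t$ and $v_j=1$, the monomial $M(\sigma)$ becomes $t^{\des(\sigma)}$. By Definition \ref{def:primary-even}, $M(\sigma)$ is primary exactly when $\sigma$ is. Proposition \ref{pro:even} and Lemma \ref{lem:gamma} therefore give
\[
X_n(t)=G_n(1+t,t),\qquad \sum_k\gamma_{n,k}t^k=G_n(1,t).
\]
The second identity says that $c_{n,k}=\gamma_{n,k}$, and the first is then \eqref{eq:gamma}. The continued fraction is Lemma \ref{lem:CF}.
\end{proof}

\section{On odd-odd descents}
For Theorem \ref{thm:odd} we need only a counterpart of Proposition \ref{pro:even}. Throughout this section $D$ is the $q$-derivative,
\[
Df(z)=\frac{f(z)-f(qz)}{(1-q)z},
\]
so that $Dz^h=[h]_qz^{h-1}$. By telescoping, the product rule becomes
\begin{equation}\label{eq:leibniz}
D(w_1\cdots w_m)=\sum_{r=1}^{m}w_1(qz)\cdots w_{r-1}(qz)\,(Dw_r)(z)\,w_{r+1}(z)\cdots w_m(z).
\end{equation}

\subsection{The statistic $\art$}
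The next lemma identifies $\art$ with the number of occurrences of the pattern $31\text{-}2$, one of the statistics used in \cite{PZ}.

\begin{lem}\label{lem:art}
The number $\art(\sigma)$ counts the pairs consisting of a descent $(a,b)$ and a letter $i$ to its right with $b<i<a$. Consequently, inserting a new largest letter between adjacent letters $a,b$ increases $\art$ by the number of letters to the right of $b$ that exceed both $a$ and $b$. This also holds for insertion at the front, with $a=0$, while insertion at the end leaves $\art$ unchanged.
\end{lem}

\begin{proof}
Apart from the last letter, a valley is a descent bottom that is not a descent top, and a peak is a descent top that is not a descent bottom. So $\val_i-\pk_i$ is the number of descent bottoms minus the number of descent tops among the letters smaller than $i$ and to its left. Each of these tops cancels its own bottom. The bottoms that remain are those whose tops exceed $i$, which proves the first claim.

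A new largest letter $N$ cannot play the role of $i$. Inserted before $b$, it creates the descent $(N,b)$, which counts all letters $i>b$ to the right of $b$. Those with $b<i<a$ were already counted by the descent $(a,b)$, which is destroyed. The other descents are unaffected.
\end{proof}

\subsection{Inserting the largest letter with the $q$-derivative}
For $\sigma\in\W^*_{2n+1}$, let $M^*(\sigma)$ be the product over $1\le j\le n$ of $u_j$, if $2j-1$ exceeds its right neighbor, and of $v_j$, if $2j-1$ exceeds its left neighbor. A missing neighbor counts as smaller.

\begin{pro}\label{pro:odd}
With the $q$-derivative in \eqref{eq:rec}, we have
\[
\sum_{\sigma\in\W^*_{2n+1}}q^{\art(\sigma)}M^*(\sigma)=f_n(0).
\]
\end{pro}

\begin{proof}
We use the sets $\Y_N$ of Section \ref{sec:insert} again, and frame $\sigma\in\Y_N$ as $0\,\sigma_1\cdots\sigma_N\,(-1)$. The allowed insertions are now exactly those just before an odd letter, $-1$ included. For an odd letter $b$ of the framed word with left neighbor $a$, let $e(b)$ be the number of letters to the right of $b$ that exceed both $a$ and $b$. Give $b$ the factor
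\[
\begin{cases}
q^{e(b)}z+v_j&\text{if }a<b=2j-1,\\
q^{e(b)}z+u_j&\text{if }b<a=2j-1,\\
q^{e(b)}z&\text{if $b<a$ and $a$ is even}.
\end{cases}
\]
Let $S_N$ be the sum, over $\sigma\in\Y_N$, of $q^{\art(\sigma)}$ times the product of these factors. Thus $S_0=z$.

Let $\sigma\in\Y_{N-1}$ have odd letters $b_1,\dots,b_m=-1$ from left to right, with factors $w_1,\dots,w_m$. Inserting $N$ just before $b_r$ has three effects.
\begin{enumerate}
\item It multiplies $q^{\art}$ by $q^{e(b_r)}=Dw_r$, by Lemma \ref{lem:art}.
\item For $l<r$ it raises $e(b_l)$ by one, turning $w_l(z)$ into $w_l(qz)$. For $l>r$ it leaves $w_l$ unchanged.
\item It replaces $w_r$ by $z$ if $N$ is even. If $N=2j-1$, it replaces $w_r$ by $z+u_j$, and $N$ brings its own factor $z+v_j$.
\end{enumerate}
Summing over $r$ by \eqref{eq:leibniz}, and then over $\sigma$, we obtain
\[
S_{2j-1}=(z+u_j)(z+v_j)\,DS_{2j-2},\qquad S_{2j}=z\,DS_{2j-1}.
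\]
Hence $S_{2n}=zf_n$ by induction, and $S_{2n+1}(0)=u_{n+1}v_{n+1}f_n(0)$.

At $z=0$, the term of $\sigma\in\Y_{2n+1}$ survives exactly when all its descent tops and its last letter are odd, that is, when $\sigma\in\W^*_{2n+1}$. Since $2n+1$ exceeds both its neighbors, that term is $q^{\art(\sigma)}u_{n+1}v_{n+1}M^*(\sigma)$. Cancelling $u_{n+1}v_{n+1}$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
In $\sigma\in\W^*_{2n+1}$, the letters exceeding their right neighbor are the descent tops and the last letter. There are $\des(\sigma)+1$ of them, all are odd, and one is $2n+1$. So $M^*(\sigma)$ becomes $t^{\des(\sigma)}$ at $u_j=t$ and $v_j=1$. Also, $M^*(\sigma)$ contains $u_j$ without $v_j$ exactly when $2j-1$ is a double descent, and neither $2n+1$ nor an even letter can be a double descent. Hence $M^*(\sigma)$ is primary exactly when $\sigma$ is.

By Proposition \ref{pro:odd} and Lemma \ref{lem:gamma}, the left side of \eqref{eq:qgamma} is $G_n(1+t,t)$, and $\sum_k\gamma_{n,k}(q)t^k=G_n(1,t)$. Thus $c_{n,k}=\gamma_{n,k}(q)$ and \eqref{eq:qgamma} holds. The continued fraction is Lemma \ref{lem:CF}.
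\end{proof}

\section{Concluding remarks}
The method is related to the bijective proofs as follows. Expand $\wt(\sigma)$, and regard each chosen $z$ as a place reserved for later letters. These places play the role of the slots in \cite{FV,PZ}. Leaving the products unexpanded lets the product rule do that bookkeeping, so there is no encoding to define or invert. In exchange, we do not obtain the explicit action on $\X_{2n}$ or the explicit bijection $\W^*_{2n+1}\to\X_{2n}$ that are also constructed in \cite{EFLL}. The equidistribution of $\des$ on the two sets does follow, from Propositions \ref{pro:even} and \ref{pro:odd} at $q=1$.

The recurrence also shows that $X_n(t)$ has only real zeros, by an argument in the spirit of \cite{BHVW,HV}. Fix $t\in\mathbb{C}\setminus(-\infty,0]$, and choose an open half-plane $H$ that contains $-1$ and $-t$ and has $0$ on its boundary. Take $D=d/dz$, $u_j=t$ and $v_j=1$ in \eqref{eq:rec}, so that $f_j$ has degree $j$. By the Gauss--Lucas theorem, the zeros of the derivative of a nonconstant polynomial lie in the convex hull of the zeros of that polynomial. Suppose that all zeros of $f_{j-1}$ lie in $H$, as they do vacuously for $j=1$. Then those of $D(zf_{j-1})$ lie in $H\cup\{0\}$, and $0$ is not one of them because the value there is $f_{j-1}(0)\ne0$. A second application of the theorem puts all zeros of $f_j$ in $H$. By induction, $X_n(t)=f_n(0)\neq0$.

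\begin{thebibliography}{99}

\bibitem{Br} P. Br\"and\'en, Actions on permutations and unimodality of descent polynomials, \emph{European J. Combin.} 29 (2008), 514--531.

\bibitem{BHVW} P. Br\"and\'en, J. Haglund, M. Visontai, D. G. Wagner, Proof of the monotone column permanent conjecture, in \emph{Notions of Positivity and the Geometry of Polynomials}, Birkh\"auser, 2011; arXiv:1010.2565.

\bibitem{BJS} A. Burstein, M. Josuat-Verg\`es, W. Stromquist, New Dumont permutations, \emph{Pure Math. Appl.} 21 (2010), 177--206.

\bibitem{DS} B. Deb, A. D. Sokal, Classical continued fractions for some multivariate polynomials generalizing the Genocchi and median Genocchi numbers, \emph{Adv. in Appl. Math.} 161 (2024), 102756.

\bibitem{Du} D. Dumont, Interpr\'etations combinatoires des nombres de Genocchi, \emph{Duke Math. J.} 41 (1974), 305--318.

\bibitem{EFLL} S.-P. Eu, T.-S. Fu, H.-H. Lai, Y.-H. Lo, Gamma-positivity for a refinement of median Genocchi numbers, \emph{Electron. J. Combin.} 29(2) (2022), \#P2.15; arXiv:2103.09130.

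\bibitem{Fl} P. Flajolet, Combinatorial aspects of continued fractions, \emph{Discrete Math.} 32 (1980), 125--161.

\bibitem{FS} D. Foata, M.-P. Sch\"utzenberger, \emph{Th\'eorie g\'eom\'etrique des polyn\^omes eul\'eriens}, Lecture Notes in Math. 138, Springer, 1970.

\bibitem{FSt} D. Foata, V. Strehl, Rearrangements of the symmetric group and enumerative properties of the tangent and secant numbers, \emph{Math. Z.} 137 (1974), 257--264.

\bibitem{FV} J. Fran\c{c}on, G. Viennot, Permutations selon leurs pics, creux, doubles mont\'ees et double descentes, nombres d'Euler et nombres de Genocchi, \emph{Discrete Math.} 28 (1979), 21--35.

\bibitem{HV} J. Haglund, M. Visontai, Stable multivariate Eulerian polynomials and generalized Stirling permutations, \emph{European J. Combin.} 33 (2012), 477--487.

\bibitem{HJX} G.-N. Han, K. Q. Ji, H. Xiong, $q$-Derivative grammar, arXiv:2604.23959.

\bibitem{He} G. Hetyei, Alternation acyclic tournaments, \emph{European J. Combin.} 81 (2019), 1--21.

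\bibitem{KR} S. Kitaev, J. Remmel, Classifying descents according to parity, \emph{Ann. Comb.} 11 (2007), 173--193.

\bibitem{LW} A. Lazar, M. L. Wachs, The homogenized Linial arrangement and Genocchi numbers, \emph{Combin. Theory} 2 (2022); arXiv:1910.07651.

\bibitem{MMY} S.-M. Ma, J. Ma, Y.-N. Yeh, $\gamma$-positivity and partial $\gamma$-positivity of descent-type polynomials, \emph{J. Combin. Theory Ser. A} 167 (2019), 257--293.

\bibitem{PZ} Q. Pan, J. Zeng, Cycles of even-odd drop permutations and continued fractions of Genocchi numbers, \emph{J. Combin. Theory Ser. A} 199 (2023), 105778; arXiv:2108.03200.

\bibitem{So} A. D. Sokal, A simple algorithm for expanding a power series as a continued fraction, \emph{Expo. Math.} 41 (2023), 245--287.

\bibitem{YFFL} Q. Yuan, Q. Fang, S. Fu, H. Li, Parity patterns meet Genocchi numbers, I: four labelings and three bijections, arXiv:2510.13258.

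\end{thebibliography}

\end{document}
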